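# Chaos deep in the quantum regime: A $\beta^{2/3}$ law induced by quantum effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaos in the quantum trajectories of the dissipative Duffing oscillator is believed to die out when the effective Planck constant $\beta^2$ is large. We prove that the sensitivity to initial conditions instead grows without bound. For every damping $\Gamma>0$ and every drive, the Lyapunov exponent of a wave packet, measured over an arbitrarily long fixed time, is asymptotic to $\Lambda(\Gamma)\beta^{2/3}$, with $\Lambda(\Gamma)>0.173\,\Gamma^{1/3}$. At fixed large $\beta$, the infinite-time moment exponents of all orders $q\ge\beta^{-2/3}$ are positive. The results hold for the full stochastic Schrödinger equation, even when the classical oscillator simply comes to rest.

---

Quantum trajectories allow chaos in an open quantum system to be defined as it is classically, by the divergence of neighboring solutions. The equation of quantum state diffusion (QSD) [1] is nonlinear and reproduces classical strange attractors when $\hbar$ is relatively small [2]. Trajectories of continuously measured systems can have positive Lyapunov exponents even far from that limit [3].

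Whether quantum effects can *create* chaos has been harder to settle. Kapulkin and Pattanayak [4] reported a sequence regular $\to$ chaotic $\to$ regular for the Duffing oscillator at damping $\Gamma=0.3$, as the scale parameter $\beta\propto\hbar^{1/2}$ rises from $0.01$ to $1$. Their evidence came from Poincaré sections and power spectra. Finn, Jacobs and Sundaram [5] computed the Lyapunov exponent at this damping and found no chaos. Pokharel *et al.* [6] and Eastman, Hope and Carvalho [7] did find positive exponents at other classically regular dampings. Recently Baud *et al.* [8] found chaos induced by bath fluctuations in the Dicke model, within the truncated Wigner approximation, and attributed it to shear.

All this evidence is numerical. Moreover, Refs. [4,6,7] stop at $\beta=1$ and conclude that chaos is lost at large $\beta$. The closest theorems we know, due to Baxendale and Goukasian [9] and Baxendale [10], concern classical oscillators with weak noise.

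In this paper we give what is, to our knowledge, the first proof of quantum-induced exponential sensitivity in this model, with no Gaussian or semiclassical truncation. It covers all dampings and drives, including those of Ref. [4], and gives the exact asymptotic rate. It shows that the regular motion seen at $\beta=1$ is not the end of the transition.

The model of Ref. [4] is, with $[Q,P]=i$,

$$
d\psi=\Big(-iH+\langle L^\dagger\rangle L-\tfrac12L^\dagger L-\tfrac12|\langle L\rangle|^2\Big)\psi\,dt+(L-\langle L\rangle)\psi\,d\xi ,\tag{1}
$$

$$
H=\frac{P^2}{2}+\frac{\beta^2Q^4}{4}-\frac{Q^2}{2}+\frac\Gamma2(QP+PQ)-\frac g\beta Q\cos\Omega t,\qquad L=\sqrt\Gamma\,(Q+iP).
$$

Here $d\xi=(dW_1+i\,dW_2)/\sqrt2$ with independent Wiener processes $W_j$, and $M$ will denote the mean over realizations. The classical limit is $\ddot x+2\Gamma\dot x+x^3-x=g\cos\Omega t$, which does not contain $\beta$. For $g=0$, almost every classical orbit settles at the bottom of a well.

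As in Ref. [5], we compare infinitesimally close states driven by the same noise. Let $\delta\psi$ solve the linearization of Eq. (1), and let $S(t)$ be the norm of its part orthogonal to $\psi$. The Lyapunov exponent at time $t$ is

$$
\lambda(t)=\frac1t\ln\frac{S(t)}{S(0)} .
$$

The answer is expressed through the pure quartic oscillator. Write $z=(x,p)$, $\dot z=f(z)=(p,-x^3)$ and $E=p^2/2+x^4/4$. An overline denotes the time average over an orbit. We show below that on each orbit the equation

$$
\dot k=-(1-i\Gamma)k^2-3x^2,\qquad k=k_1+ik_2, \tag{2}
$$

has a unique periodic solution $k=k_*(z)$ with $k_2>0$. Using this solution, set

$$
\sigma_1=-\sqrt{\Gamma/2}\;x^3,\qquad \sigma_2=-\sqrt{\Gamma/2}\;\frac{k_1x^3+|k|^2p}{k_2},\qquad D=\frac{\overline{\dot\sigma_1^2+\dot\sigma_2^2}}{16E^2},
$$

$$
\Lambda=c_0D^{1/3},\qquad c_0=\frac{\int_0^\infty r^{1/2}e^{-r^3/6}dr}{2\int_0^\infty r^{-1/2}e^{-r^3/6}dr}=0.2893\ldots \tag{3}
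$$

The initial state is a packet centered at any $z_0=(x_0,p_0)\neq0$,

$$
\psi_0(Q)\propto\exp\Big\{i\beta\big[p_0(Q-x_0)+\tfrac12k_*(z_0)(Q-x_0)^2\big]\Big\},\tag{4}
$$

and $\delta\psi(0)$ is any nonzero infinitesimal phase-space displacement of it.

**Theorem.** *The number $\Lambda$ depends only on $\Gamma$, and*

$$
\Lambda(\Gamma)\ge c_0(3\Gamma/14)^{1/3}>0.173\,\Gamma^{1/3}.\tag{5}
$$

*Fix $\Gamma>0$, $g$, $\Omega$, $z_0$ and $\varepsilon\in(0,1)$. There is a $\beta_0$ such that, for all $\beta\ge\beta_0$ and all $t\ge1$,*

$$
\mathrm{Prob}\Big(\big|\beta^{-2/3}\lambda(t)-\Lambda(\Gamma)\big|\le\varepsilon\Big)\ge e^{-\varepsilon t}.\tag{6}
$$

*The same holds if $S$ is the separation of the centroids $(\langle Q\rangle,\langle P\rangle)$.*

Since $\varepsilon$ is arbitrary, $\beta^{-2/3}\lambda(t)\to\Lambda(\Gamma)$ in probability for every fixed $t\ge1$. Since $\beta_0$ does not depend on $t$, we may also let $t\to\infty$ at fixed $\beta$. For every $q>0$ the moment Lyapunov exponent then obeys

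$$
\liminf_{t\to\infty}\frac1{qt}\ln M\Big[\frac{S(t)^q}{S(0)^q}\Big]\ \ge\ (\Lambda-\varepsilon)\beta^{2/3}-\frac{\varepsilon}{q}.\tag{7}
$$

Taking $\varepsilon<\Lambda/2$, this is positive for all $q\ge\beta^{-2/3}$.

The proof has six steps. We put $h=1/\beta$ and use the fast time $s=t/h$, with the noises rescaled to be standard in $s$. The operators $Q$ and $hP$ have commutator $ih$ and follow the quartic flow to leading order. The difficulty is to control the state and its variation for a number of oscillations of order $1/h$. Positive constants $c,C$ are independent of $h$, which is taken small.

*Step 1: the width and the rate.* For real $k$, Eq. (2) gives $\mathrm{Im}\,\dot k=\Gamma k^2$. At $k=\infty$ the derivative of $-1/k$ has imaginary part $\Gamma$. At $k=0$ we have $\dot k=-3x^2$, which vanishes only at isolated times. The period map is therefore a Möbius map taking the closed upper half plane into its interior. It has a unique fixed point there, which is attracting. This defines $k_*$, which is smooth for $z\ne0$ by the implicit function theorem.

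By uniqueness, $k_*(ax,a^2p)=ak_*(x,p)$ for $a>0$. Thus $\dot\sigma_j$ scales like $E$, and $D$ is the same on all orbits. Averaging the derivatives of $xp$, $x^3p$ and $x^5p$, and using $p^2=2E-x^4/2$, gives

$$
\overline{p^2}=\overline{x^4}=\tfrac43E,\qquad \overline{x^6}=\tfrac{12}5E\,\overline{x^2},\qquad \overline{x^4p^2}=\tfrac{16}{21}E^2 .\tag{8}
$$

Since $\dot\sigma_1^2=\frac92\Gamma x^4p^2$, we get $D\ge3\Gamma/14$, which proves Eq. (5). Equation (2) also gives

$$
\frac{d}{ds}\frac{|x^3+kp|^2}{2k_2}=\sigma_1^2-\sigma_2^2,\qquad\text{so that}\qquad \overline{\sigma_1^2+\sigma_2^2}=\Gamma\,\overline{x^6}.\tag{9}
$$

*Step 2: an exact moving basis.* Up to a global phase, Eq. (1) is

$$
d\psi=B_0\psi\,ds+\sum_{j=1,2}B_j\psi\,dW_j,\tag{10}
$$

$$
B_j=C_j-r_j,\qquad B_0=-i\mathcal H-\tfrac12\sum_j\big(C_j^\dagger C_j-2r_jC_j+r_j^2\big),
$$

with $\mathcal H=hH$, $C_1=\sqrt{h/2}\,L$, $C_2=iC_1$ and $r_j=\mathrm{Re}\langle C_j\rangle$.

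The solutions remain Schwartz functions, so Itô's formula applies to polynomial observables. This follows from the standard regularity theory [11], whose main condition is that the adjoint Lindblad generator $\mathcal L$ satisfy $\mathcal LF\le\mathrm{const}\,(1+F)$ for a positive reference operator $F$. Even powers of the quartic Hamiltonian satisfy it: they commute with that Hamiltonian, and the rest of $\mathcal L$ does not raise degrees when $Q$ and $P$ have weights 1 and 2. Linearization only adds a finite-rank forcing with Schwartz range.

We write $\mathcal D$ for the Itô drift of a process. Call $\chi$ a *frozen solution* if it solves Eq. (10) with the numbers $r_j$ taken from $\psi$. For a fixed operator $F$, the process $\langle\chi|F|\chi\rangle$ then has drift $\langle\chi|\mathcal LF|\chi\rangle$ and noise coefficients $\langle\chi|FB_j+B_j^\dagger F|\chi\rangle$.

We use a squeezed version of the moving basis of Ref. [12], guided by the Gaussian localization of linear systems [13]. Given a center $z$ and a width $k$, define an annihilator $A$, with $N=A^\dagger A$, by

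$$
Q=x+\sqrt h\,X,\quad hP=p+\sqrt h\,Y,\qquad X=\frac{A+A^\dagger}{\sqrt{2k_2}},\quad Y=\frac{k^*A+kA^\dagger}{\sqrt{2k_2}} .
$$

Then $\sqrt hL=L_z+L'$, where $L_z$ is a number and

$$
L'=\alpha A+\alpha'A^\dagger,\qquad \alpha=\sqrt{\Gamma/2k_2}\,(h+ik^*),\qquad \alpha'=\sqrt{\Gamma/2k_2}\,(h+ik).
$$

Put $d\eta=d\xi+\langle L'^\dagger\rangle ds$. Up to a scalar factor, Eq. (1) reads

$$
d\Psi=\big[-ihH+\tfrac12(L_z^*L'-L_zL'^\dagger)-\tfrac12L'^\dagger L'\big]\Psi\,ds+L'\Psi\,d\eta .
$$

We move the center with the classical drift, which cancels the terms linear in $X,Y$ in the bracket. We also displace it by $\exp(\alpha'A^\dagger d\eta-\alpha'^*A\,d\eta^*)$. By Itô's rule the noise term becomes $A(\alpha\,d\eta+\alpha'^*d\eta^*)$, and $-\frac12L'^\dagger L'$ becomes

$$
-\tfrac12L'^\dagger L'+\alpha'^*AL'-|\alpha'|^2(N+\tfrac12)=-\tfrac\gamma2N+\tfrac12\big(\alpha\alpha'^*A^2-\alpha^*\alpha'A^{\dagger2}\big),
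$$

where $\gamma=\Gamma(h^2+|k|^2)/k_2$.

Apart from $-\gamma N/2$, all quadratic terms are now anti-Hermitian, including the one due to $\dot k$. Their $A^{\dagger2}$ part, and hence their $A^2$ part, vanishes when $e^{ikX^2/2}$ evolves, up to a factor, under $-iH_2-\frac12L'^\dagger L'$. Here $2H_2=Y^2+(3x^2-h^2)X^2+h\Gamma(XY+YX)$. We choose $k$ in this way.

The state $\varphi$ in the moving basis then obeys Eq. (10) with

$$
\mathcal H=\omega N+\sqrt h\,H',\quad H'=xX^3+\tfrac14\sqrt h\,X^4,\quad C_1=h\sqrt{\Gamma/k_2}\,A,\quad C_2=-k^*\sqrt{\Gamma/k_2}\,A,\tag{11}
$$

where $\omega$ is real and smooth in $(x,k,h)$. With $r_j$ computed from Eq. (11), the basis moves by

$$
dz=\big(p,\,-x^3+h^2x-2h\Gamma p+h^3g\cos h\Omega s\big)ds+\sqrt h\sum_jG_j\,(dW_j+2r_jds),\tag{12}
$$

$$
\dot k=-(1-i\Gamma)k^2-3x^2-2h\Gamma k+h^2(1+i\Gamma),\tag{13}
$$

$$
G_1=\frac{\sqrt{\Gamma/2}}{k_2}\,(h-k_2,\ hk_1),\qquad G_2=-\frac{\sqrt{\Gamma/2}}{k_2}\,(k_1,\ |k|^2-hk_2).
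$$

These equations are exact. At $h=0$ and $k=k_*$ we have $\nabla E\cdot G_j=\sigma_j$. Initially $\varphi$ is the vacuum, $k=k_*(z_0)$, $\delta\varphi=0$, $\delta k=0$ and $\delta z\ne0$.

Equation (11) describes a damped oscillator with a weak anharmonicity. For frozen solutions it gives

$$
\mathcal D\|A^l\chi\|^2\le-l\gamma\|A^l\chi\|^2+2\sqrt h\,\|A^l\chi\|\,\big\|[A^l,H']\chi\big\| .\tag{14}
$$

*Step 3: the tails.* The anharmonicity is not weak far from the center, so Eq. (14) does not close. We control that region with an auxiliary classical point $z_o=(x_o,p_o)$ that is pulled toward the measured momentum, an observer in the sense of control theory [14]:

$$
dx_o=p_o\,ds,\qquad dp_o=\big[-x_o^3+K(\langle hP\rangle-p_o)\big]ds-K\sqrt{h/2\Gamma}\,dW_2,\qquad z_o(0)=z_0 .
$$

Suppose that $z_o$ lies in a fixed compact set not containing the origin.

Let $(x',p')$ be the Weyl symbols of $(Q,hP)$. In the original basis, $\mathcal L$ acts on symbols as the derivative along the classical drift in Eq. (12), plus $\frac12\Gamma h(\partial_{x'}^2+h^2\partial_{p'}^2)+\frac14h^2x'\partial_{p'}^3$. The maps $F\mapsto FB_j+B_j^\dagger F$, for $j=1,2$, act as

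$$
\sqrt{\Gamma h/2}\,\big[2(x'-\langle Q\rangle)-\partial_{x'}\big],\qquad \sqrt{\Gamma/2h}\,\big[h^2\partial_{p'}-2(p'-\langle hP\rangle)\big].\tag{15}
$$

If $F$ also depends on $z_o$, the cross variation with $dp_o$ adds $K(p'-\langle hP\rangle-\frac12h^2\partial_{p'})\partial_{p_o}$ to its generator. The dependence on $\psi$ therefore cancels. With $u=x'-x_o$, $v=p'-p_o$ and $a=3x_o^2+3x_ou+u^2$, the leading part of the generator is the flow

$$
\dot u=v,\qquad \dot v=-au-Kv,\qquad \dot x_o=p_o,\qquad \dot p_o=-x_o^3+Kv .
$$

Note that $a\ge(x_o^2+u^2)/6$. Define

$$
V=\tfrac12(Ku+v)^2+\tfrac12v^2+3x_o^2u^2+2x_ou^3+\tfrac12u^4-K^{-1/2}x_op_ou^2 .
$$

For large $K$, $V$ is comparable to $u^2+u^4+v^2$. Along the flow,

$$
\dot V=-K(au^2+v^2)+2p_o(3x_o+u)u^2-K^{-1/2}\big[(p_o^2-x_o^4+Kx_ov)u^2+2x_op_ouv\big].
$$

The second term is at most $\frac14Kau^2+Cp_o^2u^2/K$, and $K^{1/2}|x_ov|u^2\le\frac14Kv^2+x_o^2u^4$. The terms $x_o^2u^4$, $x_o^4u^2$ and $x_op_ouv$ are $O(au^2+v^2)$. We can thus fix $K$ so large that

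$$
\dot V\le-\tfrac12K(au^2+v^2)-\tfrac12K^{-1/2}p_o^2u^2\le-cV .
$$

Let $\mathcal V=1+V/h$. Let $\hat V_l$ be the anti-Wick operator with symbol $\mathcal V^l$, that is, with Weyl symbol $e^{h\nabla^2/4}\mathcal V^l$. This quantization preserves positivity, so $\hat V_l\ge c(1+N_o)^l$, where $N_o$ is the unsqueezed number operator centered at $z_o$. On anti-Wick symbols the generator is obtained by the substitutions $x'\to x'-\frac h2\partial_{x'}$ and $p'\to p'-\frac h2\partial_{p'}$.

The corrections to the leading flow are bounded by power counting, using $|x'|\le C\mathcal V^{1/4}$. On $\mathcal V^l$, each $\sqrt h\,\partial_{x'}$ lowers the power by at least $\frac14$. Each $\sqrt h\,\partial_{p'}$ or $\sqrt h\,\partial_{p_o}$ lowers it by at least $\frac12$. The $O(h)$ drift contributes $O(h\mathcal V^l+\mathcal V^{l-1/2})$. All other corrections, of which $hx'^2\partial_{x'}\partial_{p'}$ is the largest, contribute $O(\mathcal V^{l-1/4})$. Hence frozen solutions satisfy

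$$
\mathcal D\langle\chi|\hat V_l|\chi\rangle\le-c\,\langle\chi|\hat V_l|\chi\rangle+C_l\|\chi\|^2 .\tag{16}
$$

The unitary taking $\psi$ to $\varphi$ maps frozen solutions to frozen solutions, so Eq. (16) holds in either basis.

*Step 4: the state and its variation stay nearly Gaussian.* Fix $T$ and a compact interval $I'\subset(0,\infty)$. We measure the departure of the state from the matched Gaussian by

$$
\Delta=\frac{k-k_*(z)}{\mathrm{Im}\,k_*(z)},\qquad n=\|A\varphi\|^2+|\Delta|^2+h,\qquad n_4=\|A^4\varphi\|^2 .
$$

For the variation we set

$$
\chi=\delta\varphi-\langle\varphi|\delta\varphi\rangle\varphi,\qquad m=\|A\chi\|^2+|\delta\Delta|^2+K_2h\langle\chi|\hat V_3|\chi\rangle,\qquad \delta z=y_1f(z)+h^{1/3}y_2\,(x,2p).
$$

The scaling of $y=(y_1,y_2)$ is that of Pinsky and Wihstutz [15]. Let $\mu$ be a running mean of $|y|^2$, defined by $\dot\mu=c_1(|y|^2-\mu)$ and $\mu(0)=|y(0)|^2$. Let $\rho=\ln(|y|^2/\mu)$. With $\ell=h^{-\kappa/8}$, define

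$$
Z=h^2\langle\varphi|\hat V_J|\varphi\rangle+h^{-\kappa/2}Z_1+h^{1/6}Z_2+\rho^{24},
$$

$$
Z_1=n^{1+\kappa}+K_1n_4,\qquad Z_2=m/\mu+K_3\,\ell n .
$$

The constants $\kappa\le\frac14$, $J$, $K_1$, $K_2$, $c_1$, $K_3$ are fixed in this order. We claim that, as long as $Z\le1$ and $E(z)\in I'$,

$$
\mathcal DZ\le-cZ+Ch^{1+\kappa/2}.\tag{17}
$$

Under these conditions $n\le h^{\kappa/4}$, so $k$ stays in a compact subset of the half plane and $\gamma\ge c$. Comparing both $z$ and $z_o$ with the centroid gives $|z-z_o|\le Ch^{1/2-1/J}$. By continuity, $z_o$ therefore stays in a slightly larger energy shell, where Step 3 applies. Equation (16) then handles the first term of $Z$.

Shifting the center from $z_o$ to $z$ gives $(1+N)^l\le C_l(\hat V_l+h^{-2l/J})$. In particular $\langle N^J\rangle\le Ch^{-2}$. Hölder's inequality and $n\ge h$ now give $\langle N^{20}\rangle\le Cnh^{-57/(J-1)}$. For $J$ large enough, and any polynomial $\Pi$ in $A,A^\dagger$ of degree below 20 with bounded coefficients, it follows that

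$$
\|\Pi A\varphi\|^2\le C\ell n=o(1),\qquad \|\Pi\varphi\|\le C,\qquad (1+N)^3\le C(\hat V_3+\ell).\tag{18}
$$

Consider $Z_1$. Equations (2), (12) and (13) give

$$
d\Delta=(-\gamma_*+i\omega_*)\Delta\,ds+O(|\Delta|^2+\sqrt h)\,ds+O(\sqrt h)\,dW,\tag{19}
$$

where $\gamma_*=\Gamma|k_*|^2/\mathrm{Im}\,k_*$ and $\omega_*(z)$ is real. The remainders are $\Delta^2$ or $\sqrt h$ times smooth functions of $z$, $k$ and $\langle A\rangle$. Together with Eqs. (14) and (18), this yields

$$
\mathcal Dn\le-cn+Ch,\qquad \mathcal Dn_4\le-cn_4+Ch\ell n .\tag{20}
$$

The second bound uses the fact that $[A^4,X^3]$ has the form $\Pi A$.

Since $\|A^2\varphi\|^2\le2\|A\varphi\|^2+n_4$, the squared noise coefficients of $n$ are at most $Cn(n+n_4)$. Therefore

$$
\mathcal Dn^{1+\kappa}\le-(c-C\kappa)\,n^{1+\kappa}+Chn^\kappa+Cn_4 .
$$

The constants in $c-C\kappa$ depend only on $\Gamma$ and $I'$, and we fix $\kappa$ to make it positive. We take $K_1$ large and note that $h\ell n=o(n^{1+\kappa})$. Young's inequality then gives

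$$
\mathcal DZ_1\le-cZ_1+Ch^{1+\kappa}.\tag{21}
$$

Next consider $Z_2$, and let $d=|\delta z|+|\delta\Delta|+\|\chi\|$. Because $\chi\perp\varphi$ and $\varphi$ is close to the vacuum, $\|\chi\|\le C\|A\chi\|$. Hence $d^2\le C(|y|^2+m)$.

The vector $\chi$ obeys the frozen equation with an added forcing $F_0\,ds+\sum_jF_j\,dW_j$, where

$$
F_j=(\delta B_j-\zeta_j)\varphi,\qquad F_0=\Big(\delta B_0-\zeta_0-\sum_j\zeta_jB_j\Big)\varphi .
$$

The scalars $\zeta$ are fixed by $d\langle\varphi|\chi\rangle=0$, that is, by

$$
\langle\varphi|F_j\rangle=-\langle\varphi|B_j+B_j^\dagger|\chi\rangle,\qquad \langle\varphi|F_0\rangle=-\sum_j\langle B_j\varphi|F_j\rangle .
$$

Thus each $F$ is a combination of $\varphi$, $A\varphi$, $N\varphi$, $\sqrt hX^3\varphi$ and $hX^4\varphi$ with coefficients $O(d)$. By Eq. (18), $\|AF_0\|^2$, $\|AF_j\|^2$ and $\|B_j^\dagger AF_j\|^2$ are at most $C\ell nd^2$. As $A$ commutes with $B_1$ and $B_2$, the forcing adds to $\mathcal D\|A\chi\|^2$ the terms

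$$
2\,\mathrm{Re}\Big\langle A\chi\Big|AF_0+\sum_jB_j^\dagger AF_j\Big\rangle+\sum_j\|AF_j\|^2 .
$$

Equations (14) and (18) therefore give

$$
\mathcal D\|A\chi\|^2\le-c\|A\chi\|^2+Ch\langle\chi|\hat V_3|\chi\rangle+C\ell nd^2 .
$$

In the moving basis, $\hat V_3$ and its noise coefficients are polynomials of degree at most 12 with coefficients $O(h^{-12/J})=O(\ell)$. Every forcing term in $\mathcal D\langle\chi|\hat V_3|\chi\rangle$ has $\varphi$ on one side, and we let all operators act on that side. With Eqs. (16) and (18), this gives

$$
\mathcal D\langle\chi|\hat V_3|\chi\rangle\le-c\langle\chi|\hat V_3|\chi\rangle+C\ell d^2 .
$$

Varying Eq. (19) produces remainders $O(\sqrt n\,d)$, so $\mathcal D|\delta\Delta|^2\le-c|\delta\Delta|^2+Cnd^2$.

We add the last three bounds with $K_2$ large, and use $h\le n$ and $\ell n=o(1)$. The result is $\mathcal Dm\le-cm+C\ell n|y|^2$. Now $\mu$ has no noise, $\dot\mu\ge-c_1\mu$, and $|\rho|\le1$. Taking $c_1$ small and $K_3$ large, and using Eq. (20), we obtain

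$$
\mathcal DZ_2\le-cZ_2+C\ell h .\tag{22}
$$

Finally consider $\rho$. Put $\theta=h^{1/3}+Z_2^{1/2}\le2h^{-1/12}$. Under the quartic flow, both $f$ and $(x,2p)+sf$ solve the variational equation, so $\dot y_1=h^{1/3}y_2$ and $\dot y_2=0$. By Eq. (12), the noise coefficients of $\nabla E\cdot\delta z=4Eh^{1/3}y_2$ are

$$
\sqrt h\,\delta(\nabla E\cdot G_j)=\sqrt h\,\big[\dot\sigma_jy_1+O(\theta|y|)\big].
$$

The noise of $y_1$ is $O(\sqrt h(1+\theta)|y|)$. All remaining drifts of $(y_1,h^{1/3}y_2)$, including the Itô terms and the variation of $\sqrt hG_jr_j$, are $O(\sqrt h\,\theta|y|)$. With $b_j=\dot\sigma_j/4E$, we conclude that

$$
dy=\begin{pmatrix}h^{1/3}y_2\,ds\\ h^{1/6}y_1\sum_jb_j(z)\,dW_j\end{pmatrix}+O(h^{1/6}\theta|y|)\,ds+O(h^{1/6}\theta|y|)\,dW .\tag{23}
$$

Hence $d\rho=-c_1(e^\rho-1)ds$, up to drift and noise of size $O(h^{1/12})$. By Young's inequality, $\mathcal D\rho^{24}\le-c\rho^{24}+Ch^2$. Together with Eqs. (16), (21) and (22), this proves Eq. (17).

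Call the data *admissible* if $Z\le h^{\kappa/2}$. Our initial data are admissible, since $Z(0)=O(h^{1/6})$. Start from any admissible data with $E(z)\in I'$. Let $\tau$ be the first time at which $Z=1$, or $E(z)$ leaves $I'$, or $s=T/h$. Optional stopping in Eqs. (17) and (22) gives

$$
\mathrm{Prob}\big(Z(\tau)=1\big)\le Ch^{\kappa/2},\qquad \mathrm{Prob}\big(\tau=T/h,\ Z(\tau)>h^{\kappa/2}\big)\le Ch,\qquad M\!\int_0^\tau\!\theta^2ds\le Ch^{-1/3}.\tag{24}
$$

For the middle bound, apply it to $e^{cs}Z$ and use Markov's inequality.

*Step 5: exponential growth.* We now apply to Eq. (23) the averaging method of Refs. [9,10,15], where $c_0$ also appears. Define $U$ by

$$
U'(w)=2\int_0^\infty(w+r-c_0)\,e^{-2r(w+r/2)^2-r^3/6}\,dr .
$$

It solves $\frac12U''-w^2U'+w=c_0$, and $U'$ has the same asymptotic expansion $1/w-c_0/w^2+\cdots$ at $\pm\infty$. Integrating over $w$ first shows that the principal value of $\int U'dw$ vanishes, by Eq. (3). Consequently

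$$
\Phi(y)=\ln|y_1|+U\big(y_2/(D^{1/3}y_1)\big)
$$

extends smoothly across $y_1=0$. It equals $\ln|y|$ plus a smooth function of the direction of $y$, and it satisfies

$$
\big(y_2\partial_1+\tfrac12Dy_1^2\partial_2^2\big)\Phi=\Lambda .
$$

The function $D-b_1^2-b_2^2$ has zero average on every orbit, so it equals $f\cdot\nabla\Theta$ for a smooth $\Theta(z)$. Set $\Xi=\Phi+\frac12h^{1/3}\Theta\,y_1^2\partial_2^2\Phi$. Equations (12) and (23) give

$$
d\Xi=\big[h^{1/3}\Lambda+O(h^{1/6}\theta)\big]ds+O\big(h^{1/6}(1+\theta)\big)\,dW .
$$

Multiply by $h^{2/3}$ and use the last bound in Eq. (24). The drift error has mean $O(h^{1/6})$ by the Cauchy–Schwarz inequality. The martingale is $O(h^{1/3})$ by Doob's inequality. As $\Xi-\ln|y|$ is bounded,

$$
M\sup_{s\le\tau}\Big|\,h^{2/3}\ln\frac{|y(s)|}{|y(0)|}-\Lambda hs\Big|\le Ch^{1/6}.\tag{25}
$$

To relate $y$ to $S$, note that $c\,h^{1/3}|y|\le|\delta z|\le C|y|$ and $d\le Ch^{-1/12}|y|$. The variation of $(\langle Q\rangle,\langle hP\rangle)$ is thus

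$$
\delta z+O(\sqrt h\,d)=\delta z+O(h^{1/12}|\delta z|).
$$

This variation is at most $C\sqrt h\,S$, while $S\le Cd/\sqrt h$. For either definition of $S$, therefore, $\ln S=\ln|y|+O(\ln\beta)$ up to time $\tau$.

*Step 6: the energy is sustained.* It remains to show that $E(z)$ rarely leaves $I'$. Let $\mathcal E=\langle(hP)^2/2+Q^4/4\rangle=E(z)+O(\sqrt h)$. The second moments of $X,Y$ differ from their vacuum values by $O(\sqrt n)$, and the higher moments we need are bounded by Eq. (18). The formula for $\mathcal L$ and Eq. (15) then give, uniformly up to $\tau$,

$$
d\mathcal E=h\big[\Gamma(\tfrac32x^2-2p^2)+o(1)\big]ds+\sqrt h\sum_j\big[\sigma_j+o(1)\big]dW_j .\tag{26}
$$

For any smooth $F(z)$, the difference $F-\overline F$ is the derivative of a smooth function along $f$. Itô's formula then shows that $h\int_0^s(F-\overline F)\,ds'\to0$ in mean, uniformly for $s\le\tau$. So the drift and quadratic variation in Eq. (26) may be replaced by their orbit averages, which are given by Eqs. (8) and (9).

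In the original time $t$ the coefficients are bounded, so the stopped energy processes are tight. Every limit solves the martingale problem of the averaged diffusion. In terms of $R=\sqrt E$ and the constant $\nu=\overline{x^2}/\sqrt E$, this diffusion is

$$
dR=\Gamma\Big(\frac{9\nu}{20}-\frac43R\Big)dt+\sqrt{\frac{3\Gamma\nu R}{5}}\;dW .\tag{27}
$$

Its law is unique, and by Eq. (24) stopping at $Z=1$ has vanishing probability. The energy therefore converges in law to $R^2$ until it leaves $I'$. This holds along any sequence of admissible data whose initial energies converge.

Equation (27) describes the squared radius of a three-dimensional Ornstein–Uhlenbeck process. It never reaches $0$ or $\infty$, and it converges to a stationary law uniformly over compact sets of starting points. We can therefore choose a compact interval $I\subset(0,\infty)$ containing $E(z_0)$, then $T\ge2$, and then $I'\supset I$, with the following property. From any start in $I$, with probability above $1-\varepsilon/4$, the process $R^2$ stays in the interior of $I'$ until time $T$ and ends in the interior of $I$.

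Divide time into windows of length $T$. Suppose that a window begins with admissible data and $E\in I$. Call it successful if it ends in the same way, without earlier stopping, and the supremum in Eq. (25) is at most $\varepsilon/2$. For small $h$, Eqs. (24), (25) and (27) show that the conditional probability of success is at least $1-\varepsilon/2\ge e^{-\varepsilon}$. This bound is uniform in the data and in the phase of the drive.

A time $t\ge1$ is covered by at most $t$ windows, and all of them succeed with probability at least $e^{-\varepsilon t}$. On that event

$$
\Big|\beta^{-2/3}\ln\frac{S(t)}{S(0)}-\Lambda t\Big|\le\frac{\varepsilon t}{2}+C\beta^{-2/3}\ln\beta\le\varepsilon t .
$$

This proves Eq. (6) and completes the proof. ∎

The physical origin of the result is visible in Eq. (26). The operator $L$ annihilates the ground state of an oscillator of unit frequency, which at large $\beta$ is much wider than the ground state of the steep quartic well. Vacuum fluctuations of the bath therefore heat the particle, through the term $\frac32\Gamma x^2$, which has no classical counterpart. Friction balances this heating at an energy of order $\beta^2$, where about $\beta$ levels are involved. The accessible Hilbert space thus grows again beyond $\beta\sim1$, while the monitoring keeps the packet narrow.

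The chaos then comes from shear, as in the classical theorems [9,10]. Two packets with a small phase difference receive different energy kicks from the same noise. Their frequencies, which are of order $\beta$, depend on energy, so the phase difference is amplified. Only the large frequency is gained with increasing $\beta$, and the resulting rate $\beta^{2/3}$ eventually exceeds the fixed damping. The drive, the central barrier and tunneling play no role.

The theorem has limits. It does not establish the almost-sure limit of $\lambda(t)$ as $t\to\infty$ at fixed $\beta$; our infinite-time statement is Eq. (7). It uses the packets (4), gives no numerical value of $\beta_0$, and does not decide the disputed point $\Gamma=\beta=0.3$. The heating also depends on the choice of $L$ made in Refs. [4–7], and the theorem says nothing about a bath that cools the particle to its true ground state.

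We have shown that quantum fluctuations make the trajectories of this oscillator exponentially sensitive at every damping and drive, at a rate that diverges with the effective Planck constant. At $\Gamma=0.3$ the asymptotic rate exceeds $0.115\,\beta^{2/3}$. Where simulations show classical chaos giving way to regular motion near $\beta=1$, the transition must therefore reverse at larger $\beta$.

---

[1] I. C. Percival, *Quantum State Diffusion* (Cambridge University Press, 1998).

[2] T. A. Brun, I. C. Percival and R. Schack, J. Phys. A **29**, 2077 (1996).

[3] T. Bhattacharya, S. Habib and K. Jacobs, Phys. Rev. Lett. **85**, 4852 (2000); S. Habib, K. Jacobs and K. Shizume, Phys. Rev. Lett. **96**, 010403 (2006).

[4] A. Kapulkin and A. K. Pattanayak, Phys. Rev. Lett. **101**, 074101 (2008), arXiv:quant-ph/0702174.

[5] J. Finn, K. Jacobs and B. Sundaram, arXiv:0903.3417; see also the reply by K. Kingsbury, C. Amey, A. Kapulkin and A. Pattanayak, arXiv:0903.3931.

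[6] B. Pokharel *et al.*, arXiv:1604.02743.

[7] J. K. Eastman, J. J. Hope and A. R. R. Carvalho, arXiv:1604.03494.

[8] I. Baud, T. Ray, M. Prasad, M. Kulkarni and C. Aron, arXiv:2606.18340.

[9] P. H. Baxendale and L. Goukasian, Ann. Probab. **30**, 101 (2002).

[10] P. H. Baxendale, arXiv:2606.11389.

[11] C. M. Mora and R. Rebolledo, arXiv:0804.0121; F. Fagnola and C. M. Mora, arXiv:1207.2939.

[12] R. Schack, T. A. Brun and I. C. Percival, arXiv:quant-ph/9506039.

[13] J. Halliwell and A. Zoupas, arXiv:quant-ph/9503008.

[14] D. G. Luenberger, IEEE Trans. Autom. Control **16**, 596 (1971).

[15] M. A. Pinsky and V. Wihstutz, Stochastics **25**, 43 (1988). The value of $c_0$ is credited in Ref. [10] to S. T. Ariaratnam and W.-C. Xie.
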